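\documentclass{amsart}
\usepackage[left=1.5in,right=1.5in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mc}{\mathcal}
\renewcommand{\tilde}{\widetilde}
\newcommand{\Inv}{\mathrm{Inv}}

\title{Minimal limit elements of affine Weyl groups via the numbers game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gaetz and Gao described the minimal elements of the limit weak order on an affine Weyl group, and determined which are infinite powers of Coxeter elements and which are fully commutative. We give a short, self-contained proof of all three classifications. The heavy node, which governs the Coxeter elements, is located by comparing the lengths of two vectors. The fully commutative nodes are located by playing the numbers game along one path in the Dynkin diagram. The second argument also corrects the statement in one case: the short node in type $\tilde{G}_2$ is fully commutative, although it is neither minuscule nor cominuscule.
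\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\tilde{W}$ be an irreducible affine Weyl group, with simple reflections $s_0,\ldots,s_n$ and finite Weyl group $W$. A sequence $\mathbf{i}=i_1i_2\cdots$ is an \emph{infinite reduced word} if $s_{i_1}\cdots s_{i_r}$ has length $r$ for every $r$. The union of the inversion sets of these products is written $\Inv(\mathbf{i})$, and the words sharing this set form a \emph{limit element} $[\mathbf{i}]$. Inclusion of inversion sets defines the \emph{limit weak order}. This poset arose in work of Lam and Pylyavskyy on loop groups \cite{LP}, and Lam and Thomas related it to the Tits boundary \cite{LT}. In type $A$ its minimal elements have two simple descriptions.

\begin{theorem}[Lam and Pylyavskyy \cite{LP}]
\label{thm:type-A}
In type $\tilde{A}_n$, the minimal limit elements, the fully commutative limit elements, and the infinite powers $[c^\infty]$ of Coxeter elements form one and the same set.
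\end{theorem}

Lam and Pylyavskyy asked for words representing the minimal elements in the other types, and whether these elements remain fully commutative. Gaetz and Gao \cite{GG} answered both questions. To state their results, put
\[
\Omega=W\omega_1^\vee\sqcup\cdots\sqcup W\omega_n^\vee,
\]
where the $\omega_i^\vee$ are the fundamental coweights. For $\mu\in W\omega_i^\vee$, let $L(\mu)=[t^\infty]$, where $t\in\tilde{W}$ is a translation by a positive multiple of $\mu$. We say that $L(\mu)$ \emph{belongs to} the node $i$. Outside type $A$, the \emph{heavy node} of the Dynkin diagram of $W$ is its trivalent node or the long end of its multiple edge. We write $s_F$ and $s_U$ for the products of the simple reflections in the two parts of the bipartition of that diagram.

\begin{theorem}[Gaetz and Gao \cite{GG}, corrected in type $\tilde{G}_2$]
\label{thm:main}
\leavevmode
\begin{enumerate}
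\item[(a)] The map $L$ is a bijection from $\Omega$ to the set of minimal limit elements. The words in $L(\mu)$ are exactly the infinite plays of the numbers game from $\mu$.
\item[(b)] Suppose that $W$ is not of type $A$. For every Coxeter element $c$ of $\tilde{W}$, the word $c^\infty$ is reduced and $[c^\infty]$ is minimal. Moreover, these conditions on a node $i$ are equivalent:
\begin{enumerate}
\item[(1)] $[c^\infty]$ belongs to $i$ for some (equivalently, every) Coxeter element $c$;
\item[(2)] $i$ is the heavy node;
\item[(3)] some alternating product of $s_F$ and $s_U$ sends the highest root to $\alpha_i$.
\end{enumerate}
\item[(c)] Every fully commutative limit element is minimal. A minimal element belonging to $i$ is fully commutative if and only if $i$ is minuscule, is cominuscule, or is the short node of $G_2$.
\end{enumerate}
\end{theorem}

Part (a) corresponds to Propositions 3.1 and 3.2 of \cite{GG}, part (b) to Theorem 4.3 and Corollary 4.4, and part (c) to Corollary 5.2 and Theorem 5.5. The $G_2$ case of (c) is absent there, and Example~\ref{ex:G2} shows that it must be added. Part (a) generates all words for the minimal elements; we do not reproduce or recheck the tables of sample words in \cite{GG}.

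Our proof assumes only textbook facts, which are listed in Section~\ref{sec:background}.
\begin{itemize}
\item Section~\ref{sec:words} proves (a) by following an infinite reduced word to a limiting direction.
\item Section~\ref{sec:coxeter} proves (b) using the single operator $T=s_U-s_F$. The length $|Tx|$ is unchanged by $s_F$ and $s_U$, and this identifies the heavy node. It replaces the type-by-type computation of orbits in \cite{GG}. One evaluation of $T$ then replaces the two inductive coordinate computations made there.
\item Section~\ref{sec:fc} proves (c) from the observation that a braid can be played exactly when two adjacent entries are negative. The proof in \cite{GG} relies on braid limits, a criterion of Billey and Postnikov, and the Proctor--Stembridge classification of fully commutative quotients. None of these is needed here, nor is the case analysis of words that \cite{GG} gives as an alternative.
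\end{itemize}

\begin{remark}
Several ingredients have earlier sources. The numbers game is due to Mozes \cite{Mozes}, and it is the procedure used to write down words in \cite{GG}. Wang \cite{Wang} also found words for the minimal elements, and Speyer \cite{Speyer} proved that $c^\infty$ is reduced in every infinite irreducible Coxeter group.

The relation between affine Coxeter elements and the branch node goes back to Steinberg \cite{Steinberg} and Berman, Lee and Moody \cite{BLM}. For simply laced types, the fact that the highest root and the branch root share a Coxeter orbit is recorded by Kostant \cite[(1.21)]{Kostant}. We have not compared our argument in detail with the proofs in \cite{Steinberg, BLM}, whose results are summarized in \cite{DE}, so we claim no priority for Proposition~\ref{prop:heavy} or its proof. The vector $\lambda$ in Proposition~\ref{prop:loop} is the usual direction of a bipartite Coxeter axis, computed type by type by McCammond \cite{McCammond}. Identity \eqref{eq:swap} is a coordinate-free form of Step three in the proof of \cite[Theorem 4.3]{GG}.

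Lemma~\ref{lem:adjacent} is in the spirit of the root system criteria of Cellini and Papi \cite{CP}. Its proof includes a short argument for the theorem of Gashi, Schedler and Speyer \cite{GSS} that the game connects any two positions in a $W$-orbit.
\end{remark}

\section{Background}
\label{sec:background}

The material in this section is standard; see \cite{BB, Bourbaki}.

\subsection{Root systems}
Let $\Phi$ be the root system of $W$, spanning a Euclidean space $V$, with simple roots $\alpha_1,\ldots,\alpha_n$, coroots $\alpha^\vee=2\alpha/|\alpha|^2$ and coroot lattice $Q^\vee$. The fundamental coweights and weights are defined by $\langle\omega_i^\vee,\alpha_j\rangle=\langle\omega_i,\alpha_j^\vee\rangle=\delta_{ij}$, so $\omega_i$ is a positive multiple of $\omega_i^\vee$. Write $\xi=\sum_{j=1}^n b_j\alpha_j$ for the highest root, which is long. With $\alpha_0=-\xi$ and $b_0=1$ we have
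\begin{equation}
\label{eq:relation}
b_0\alpha_0+b_1\alpha_1+\cdots+b_n\alpha_n=0,\qquad\text{all }b_j\geq1.
\end{equation}
A node $i\geq 1$ is \emph{minuscule} if $|\langle\omega_i,\alpha^\vee\rangle|\leq1$ for all $\alpha\in\Phi$. It is \emph{cominuscule} if $|\langle\omega_i^\vee,\alpha\rangle|\leq1$ for all $\alpha\in\Phi$, that is, if $b_i=1$.

In the affine Dynkin diagram, distinct nodes $j,k\in\{0,\ldots,n\}$ are joined by
\[
e_{jk}=\frac{4\langle\alpha_j,\alpha_k\rangle^2}{|\alpha_j|^2|\alpha_k|^2}
\]
edges, and $\langle\alpha_j,\alpha_k\rangle<0$ when they are adjacent. Outside type $A$ the diagram is a tree with $0$ as a leaf, and this leaf is attached by a single edge except in type $C$. (We count $B_2$ as $C_2$.) These are the diagrams with multiple edges, with arrows pointing to the shorter root:
\[
\begin{array}{ll}
\tilde{B}_n\ (n\geq3): & 1-2-\cdots-(n{-}1)\Rightarrow n,\quad\text{together with }0-2,\\[2pt]
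\tilde{C}_n\ (n\geq2): & 0\Rightarrow1-\cdots-(n{-}1)\Leftarrow n,\\[2pt]
\tilde{F}_4: & 0-1-2\Rightarrow3-4,\\[2pt]
\tilde{G}_2: & 0-1\Rrightarrow2.
\end{array}
\]

\subsection{Affine Weyl groups}
The group $\tilde{W}=W\ltimes Q^\vee$ acts on $V$. We write $\bar w\in W$ for the linear part of $w$, so that $\bar s_j$ is the reflection in $\alpha_j$ for $0\leq j\leq n$. An \emph{affine root} is a function $a(x)=\langle\bar a,x\rangle+k$ with $\bar a\in\Phi$ and $k\in\mathbb{Z}$. The group acts on affine roots by $wa=a\circ w^{-1}$, and $\overline{wa}=\bar w\bar a$. Fix a point $x_0$ in the open fundamental alcove, and write $a>0$ if $a(x_0)>0$. The simple affine roots $a_0,\ldots,a_n$ satisfy $\bar a_j=\alpha_j$. The \emph{inversion set} of $w$, or of a reduced word for $w$, is
\[
\Inv(w)=\{a>0 \mid a(wx_0)<0\}.
\]
We use three facts.
\begin{enumerate}
\item[(F1)] If $wa_j>0$, then $\ell(ws_j)>\ell(w)$ and $\Inv(ws_j)=\Inv(w)\sqcup\{wa_j\}$. Otherwise $\ell(ws_j)<\ell(w)$ and $-wa_j\in\Inv(w)$.
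\item[(F2)] If $\Inv(u)\subseteq\Inv(w)$, then each reduced word for $u$ extends to one for $w$.
\item[(F3)] Every proper subset of $\{s_0,\ldots,s_n\}$ generates a finite group.
\end{enumerate}

A \emph{Coxeter element} is a product of $s_0,\ldots,s_n$, each taken once, in any order. Let $m_{jk}$ be the order of $s_js_k$. A \emph{braid} is a consecutive subword $jkj\cdots$ of length $m_{jk}$, where $3\leq m_{jk}<\infty$. An element is \emph{fully commutative} if none of its reduced words contains a braid. By Tits' theorem, its reduced words are then connected by \emph{commutations} $jk\leftrightarrow kj$ with $m_{jk}=2$. An infinite reduced word $\mathbf{i}$ is fully commutative if the products of its prefixes are. By (F2), this says that no finite reduced word with inversion set inside $\Inv(\mathbf{i})$ contains a braid, so it is a property of $[\mathbf{i}]$.

\section{Words for minimal limit elements}
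\label{sec:words}

\subsection{The numbers game}
A \emph{position} is a nonzero vector $\lambda\in V$, and its \emph{entries} are the numbers $\lambda_j=\langle\alpha_j,\lambda\rangle$ for $0\leq j\leq n$. When $\lambda_j<0$ we may \emph{fire} the node $j$. This replaces $\lambda$ by $\bar s_j\lambda$, whose entry at $k$ is $\lambda_k-\langle\alpha_k,\alpha_j^\vee\rangle\lambda_j$. A \emph{play} from $\lambda$ is a finite or infinite sequence of nodes which can be fired in turn. By \eqref{eq:relation}, every position has a negative entry, so every finite play can be continued. Set
\[
I(\lambda)=\{a>0\mid\langle\bar a,\lambda\rangle<0\}.
\]

Let $t_\lambda$ be the translation by a nonzero $\lambda\in Q^\vee$. Since $a(x_0+m\lambda)=a(x_0)+m\langle\bar a,\lambda\rangle$, the sets $\Inv(t_\lambda^m)$ increase with $m$ and have union $I(\lambda)$. By (F2), repeating a reduced word for $t_\lambda$ gives an infinite reduced word $t_\lambda^\infty$. Thus for $\mu\in\Omega$ the limit element $L(\mu)$ is well defined, and its inversion set is $I(\mu)$.

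\begin{lemma}
\label{lem:play}
A word is a play from $\lambda$ if and only if it is reduced and its inversion set is contained in $I(\lambda)$.
\end{lemma}
\begin{proof}
Both conditions can be tested on finite prefixes, so we use induction. Suppose that a word with product $w$ satisfies both, and append $j$. The current position is $\bar w^{-1}\lambda$, so $j$ can be fired exactly when $\langle\overline{wa_j},\lambda\rangle<0$. This inequality forces $wa_j>0$, since otherwise $-wa_j\in\Inv(w)\subseteq I(\lambda)$ would give the opposite sign. Hence $j$ can be fired if and only if $wa_j\in I(\lambda)$, and (F1) completes the induction.
\end{proof}

\subsection{Limiting directions}

\begin{lemma}
\label{lem:direction}
For every infinite reduced word $\mathbf{i}$ there is $\mu\in\Omega$ with $I(\mu)\subseteq\Inv(\mathbf{i})$.
\end{lemma}
\begin{proof}
Let $w_r$ be the product of the first $r$ letters. The points $w_rx_0$ lie in distinct alcoves, so $|w_rx_0|\to\infty$. Along a subsequence, $w_rx_0/|w_rx_0|$ tends to a unit vector $\lambda$. If $a\in I(\lambda)$, then $a(w_rx_0)/|w_rx_0|$ tends to $\langle\bar a,\lambda\rangle<0$, so $a\in\Inv(w_r)$ for some $r$. Thus $I(\lambda)\subseteq\Inv(\mathbf{i})$.

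Write $\lambda=w\sum_j y_j\omega_j^\vee$ with $w\in W$ and all $y_j\geq0$. Choose $i$ with $y_i>0$ and let $\mu=w\omega_i^\vee$. If a root $\alpha$ has $\langle\alpha,\mu\rangle<0$, then $w^{-1}\alpha$ is a negative root involving $\alpha_i$, so $\langle\alpha,\lambda\rangle<0$. Hence $I(\mu)\subseteq I(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that $I(\mu')\subseteq I(\mu)$, where $\mu'\in\Omega$ and $\mu=w\omega_i^\vee$. Every root is $\bar a$ for some $a>0$, so a root that is nonnegative on $\mu$ is nonnegative on $\mu'$. Applied to $w\alpha_i$ and to $\pm w\alpha_j$ for $j\neq0,i$, this shows that $\mu'$ is a positive multiple of $\mu$. As each $W$-orbit has only one dominant vector, $\mu'=\mu$.

So the elements $L(\mu)$ are distinct and pairwise incomparable. By Lemma~\ref{lem:direction} every limit element lies above one of them, and therefore they are exactly the minimal elements. By Lemma~\ref{lem:play}, the infinite plays from $\mu$ are the infinite reduced words with $[\mathbf{i}]\leq L(\mu)$, which by minimality means $[\mathbf{i}]=L(\mu)$.
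\end{proof}

\begin{remark}
Proposition 3.2 of \cite{GG} asserts that every infinite play from a nonzero $\lambda\in Q^\vee$ represents $[t_\lambda^\infty]$. This holds only when $\lambda$ is a positive multiple of an element of $\Omega$, which is the case that concerns minimal elements. For any other $\lambda$ we have $I(\mu)\subsetneq I(\lambda)$ for some $\mu\in\Omega$, and plays from $\mu$ are also plays from $\lambda$.
\end{remark}

\section{Infinite powers of Coxeter elements}
\label{sec:coxeter}

In this section $W$ is not of type $A$, and $h$ is the heavy node. Name the parts of the bipartition $\{1,\ldots,n\}=F\sqcup U$ so that the neighbor of $0$ lies in $F$. The roots indexed by $F$ are then pairwise orthogonal, as are those indexed by $U\cup\{0\}$. In particular
\begin{equation}
\label{eq:projection}
x-s_Fx=\sum_{j\in F}\langle\alpha_j,x\rangle\alpha_j^\vee,\qquad
x-s_Ux=\sum_{j\in U}\langle\alpha_j,x\rangle\alpha_j^\vee.
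\end{equation}
Let $D$ be the group generated by the involutions $s_F$ and $s_U$, and let
\[
T=s_U-s_F\colon V\to V.
\]
By \eqref{eq:projection} we have $T\omega_j^\vee=\pm\alpha_j^\vee$, so $T$ is invertible. Multiplying out gives
\begin{equation}
\label{eq:swap}
Ts_F=-s_UT,\qquad Ts_U=-s_FT.
\end{equation}
Consequently $|Tx|$, like $|x|$, is constant on each $D$-orbit.

\begin{prop}
\label{prop:heavy}
The orbit $D\xi$ contains exactly one of $\alpha_1,\ldots,\alpha_n$, namely $\alpha_h$.
\end{prop}
\begin{proof}
The sum of the roots in $D\xi$ is fixed by $s_F$ and $s_U$. It is therefore killed by $T$, and so is zero. Hence the orbit contains a negative root, and so it contains a positive root that $s_F$ or $s_U$ makes negative. Such a root is simple, since $s_F$ and $s_U$ are products of commuting simple reflections.

For $0\leq i\leq n$ let $\deg(i)=\sum_{j\neq 0,i}e_{ij}$, the number of edges from $i$ to nodes of the finite diagram. If $i\in F$, then $T\alpha_i=\alpha_i+s_U\alpha_i$, while \eqref{eq:projection} gives $|\alpha_i-s_U\alpha_i|^2=\deg(i)|\alpha_i|^2$. By the parallelogram law,
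\[
|T\alpha_i|^2=(4-\deg(i))\,|\alpha_i|^2.
\]
The same holds for $i\in U$ by symmetry. Since $s_U\xi=\xi$, \eqref{eq:projection} also gives
\[
|T\xi|^2=|\xi-s_F\xi|^2=\deg(0)\,|\xi|^2.
\]
So any simple root $\alpha_i\in D\xi$ is long and satisfies
\[
\deg(i)=4-\deg(0).
\]
In type $C$ the only long simple root is $\alpha_h$. In all other types $\deg(0)=1$, so $\deg(i)=3$. Then $i$ is trivalent or is the long end of a multiple edge, that is, $i=h$.
\end{proof}

\begin{prop}
\label{prop:loop}
Every ordering of $0,1,\ldots,n$ is a play from some $\mu\in W\omega_h^\vee$ that returns to $\mu$.
\end{prop}
\begin{proof}
Split the relation \eqref{eq:relation} along the bipartition, and put
\[
\lambda=-\sum_{j\in F}b_j\alpha_j=\alpha_0+\sum_{j\in U}b_j\alpha_j.
\]
By the first expression, we can fire all nodes of $F$ in turn from $\lambda$, reaching $s_F\lambda=-\lambda$. By the second, we can then fire all nodes of $U\cup\{0\}$, returning to $\lambda$. The second expression also gives $s_U\lambda=2\alpha_0-\lambda$, so
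\[
T\lambda=-2\xi.
\]
By Proposition~\ref{prop:heavy}, $\xi=d\alpha_h$ for some product $d$ of the letters $s_F$ and $s_U$. Let $d'$ be the product with these two letters interchanged. Then \eqref{eq:swap} gives
\[
\xi^\vee=d\alpha_h^\vee=\pm dT\omega_h^\vee=\pm Td'\omega_h^\vee.
\]
As $T$ is invertible, $\lambda$ is a nonzero multiple of $d'\omega_h^\vee$. Since $-\lambda=s_F\lambda$, some positive multiple of $\lambda$ lies in $W\omega_h^\vee$. This proves the claim for one ordering.

The claim is preserved by swapping two consecutive letters that are not adjacent in the diagram. It is also preserved by moving the first letter to the end, as we may start the loop one step later. It remains to recall why such swaps connect all circular arrangements of the nodes of a tree. A leaf can pass every node but one, so it can be slid to any place on the circle. By induction we may rearrange the other nodes at will, sliding the leaf out of the way when necessary, and then put the leaf in its place.
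\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
By Proposition~\ref{prop:loop}, each $c^\infty$ is a play from some $\mu\in W\omega_h^\vee$. By part (a) it is reduced, and $[c^\infty]=L(\mu)$ is minimal and belongs to $h$ and to no other node. This gives (1)$\Leftrightarrow$(2), and Proposition~\ref{prop:heavy} is (2)$\Leftrightarrow$(3).
\end{proof}

\section{Fully commutative limit elements}
\label{sec:fc}

\subsection{Braids in the numbers game}

\begin{prop}
\label{prop:fc-minimal}
A fully commutative limit element is minimal.
\end{prop}
\begin{proof}
In any reduced word, give the label $(j,r)$ to the inversion contributed in (F1) by the $r$-th occurrence of the letter $j$. Commutations preserve this labelling, because $s_ka_j=a_j$ when $m_{jk}=2$.

Let $\mathbf{i}$ be fully commutative and let $[\mathbf{j}]\leq[\mathbf{i}]$. By (F2), each prefix of $\mathbf{j}$ extends to a reduced word with the same product as a prefix of $\mathbf{i}$, and these two words differ by commutations. So a label occurring in $\mathbf{j}$ names the same root in $\mathbf{i}$ as in $\mathbf{j}$. By (F3) no tail of $\mathbf{j}$ omits a letter, so every label occurs in $\mathbf{j}$. Hence $\Inv(\mathbf{i})=\Inv(\mathbf{j})$.
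\end{proof}

\begin{lemma}
\label{lem:adjacent}
For $\mu\in\Omega$, the element $L(\mu)$ is fully commutative if and only if no position in $W\mu$ has negative entries at two adjacent nodes.
\end{lemma}
\begin{proof}
In type $\tilde{A}_1$ there are no braids and the two entries have opposite signs, so assume $n\geq2$. By Lemma~\ref{lem:play}, $L(\mu)$ is fully commutative if and only if no play from $\mu$ contains a braid. For adjacent nodes $j,k$, the braid $jkj\cdots$ is a play from $\nu$ exactly when $\nu$ is negative on the $m_{jk}$ roots $\alpha_j,\ \bar s_j\alpha_k,\ \bar s_j\bar s_k\alpha_j,\ldots$. These are the positive roots of the rank two system with base $\{\alpha_j,\alpha_k\}$, so the condition is that $\nu_j<0$ and $\nu_k<0$.

It remains to show that every position in $W\mu$ can be reached from $\mu$. It suffices to get from any $\nu\in W\mu$ to $\nu'=\bar s_j\nu$, and this is immediate if $\nu_j\leq0$. If $\nu_j>0$, then $a_j\in I(\nu')$, so $a_j$ is an inversion of a translation $t$ by some positive multiple of $\nu'$. By (F2), $t$ has a reduced word beginning with $j$. By Lemma~\ref{lem:play} this word is a play from $\nu'$. It moves first to $\nu$, and it ends at $\bar t^{-1}\nu'=\nu'$.
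\end{proof}

\begin{ex}
\label{ex:G2}
In type $\tilde{G}_2$ we have $\xi=2\alpha_1+3\alpha_2$. Writing positions as $(\nu_0,\nu_1,\nu_2)$, we find the following play from $\omega_2^\vee$:
\begin{align*}
(-3,0,1)&\xrightarrow{\,0\,}(3,-3,1)\xrightarrow{\,1\,}(0,3,-2)\xrightarrow{\,2\,}(0,-3,2)\\
&\xrightarrow{\,1\,}(-3,3,-1)\xrightarrow{\,2\,}(-3,0,1).
\end{align*}
The orbit $W\omega_2^\vee$ has six elements, namely these five and $(3,0,-1)$. None has two adjacent negative entries. Thus $(s_0s_1s_2s_1s_2)^\infty$ is reduced and fully commutative, although $G_2$ has no minuscule or cominuscule node. This agrees with the known fact that $\tilde{G}_2$ has infinitely many fully commutative elements \cite{Stembridge, BJN}.
\end{ex}

\subsection{Minuscule and cominuscule nodes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Call a node $i\geq1$ \emph{fully commutative} if no position in $W\omega_i^\vee$ has two adjacent negative entries. By Proposition~\ref{prop:fc-minimal} and Lemma~\ref{lem:adjacent}, we need only find these nodes.

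Suppose that $w\omega_i^\vee$ is negative at adjacent nodes $j$ and $k$. The roots $\alpha_j$ and $\alpha_k$ have negative inner product and are not opposite. So $\alpha_j+\alpha_k$ is a root and $\alpha_j^\vee+\alpha_k^\vee$ is a coroot. By integrality,
\[
\langle w\omega_i^\vee,\alpha_j+\alpha_k\rangle\leq-2
\qquad\text{and}\qquad
\langle w\omega_i,\alpha_j^\vee+\alpha_k^\vee\rangle\leq-2,
\]
so $i$ is neither cominuscule nor minuscule. Together with Example~\ref{ex:G2}, this shows that all nodes listed in the theorem are fully commutative.

Conversely, let $i$ be fully commutative and not cominuscule, so that $b_i\geq2$; in particular $n\geq2$. The position $\omega_i^\vee$ has entry $-b_i$ at $0$, entry $1$ at $i$, and zeros elsewhere. Take a shortest path $0=j_0,j_1,\ldots,j_m,i$ in the affine diagram, and put $k=j_m$. Fire $j_0,\ldots,j_{m-1}$ in turn. Each firing changes the entry at the next node of the path from zero to a positive integer multiple of the entry fired, and none affects the entry at $i$. We reach a position $\nu$ with
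\[
\nu_k=-N,\qquad\nu_i=1,\qquad\text{where }N\geq b_i.
\]

Let $\Psi$ be the rank two root system with base $\{\alpha_k,\alpha_i\}$. If $\nu$ were orthogonal to no root of $\Psi$, an element of the Weyl group of $\Psi$ would make both of these entries negative, contrary to our assumption. So $\nu$ is orthogonal to a positive root of $\Psi$, which must have the form $p(\alpha_k+N\alpha_i)$ with $p>0$. Put $r=-\langle\alpha_k,\alpha_i^\vee\rangle$. Applying $s_i$ gives the root $p(\alpha_k+(r-N)\alpha_i)$ of $\Psi$, whose coefficients cannot have opposite signs. Therefore
\[
2\leq b_i\leq N\leq r.
\]
In particular the path from $0$ enters $i$ along a multiple edge, from the long end to the short end. The diagrams in Section~\ref{sec:background} have four such nodes. Node $n$ of $B_n$ and node $1$ of $C_n$ are minuscule, corresponding to the spin and standard representations. Node $3$ of $F_4$ is excluded, because $b_3=4>2=r$. The last is the short node of $G_2$.
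\end{proof}

\end{document}
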